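\documentclass[twoside,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1:} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}

\title{The sharp asymptotic constant in Pl\"unnecke inequalities for Banach densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bulinski and Fish proved that subsets $A,B$ of a countable abelian group satisfy $d(jA+B)\geq d^*(kA)^{j/k}d(B)^{1-j/k}$ for $0<j<k$, where $d$ is the upper or the lower Banach density. We improve this bound by a factor which exceeds $1$ whenever the ratio $d^*(kA)/d(B)$ does, and which tends to $(k!)^{j/k}/j!$ as that ratio tends to infinity. The limiting constant is best possible. For finite sets it follows that $|A+B|\leq K|B|$ implies $|kA|\leq (1+o(1))K^k|B|/k!$ as $K\to\infty$, which saves a factor $k!$ in Pl\"unnecke's classical estimate.
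\end{abstract}

\section{Introduction}

\subsection{Background and summary of results}

For subsets $A,B$ of an abelian group $G$, write $A+B=\{a+b \mid a\in A,\ b\in B\}$ for their \textit{sumset} and $kA$ for the sum of $k$ copies of $A$. Pl\"unnecke \cite{Plunnecke} proved that, for finite non-empty $A$ and $B$, the magnification ratios
$$D_k=\min_{\emptyset\neq B'\subset B}\frac{|kA+B'|}{|B'|}$$
satisfy $D_k^{1/k}\leq D_j^{1/j}$ for $0<j<k$; see also \cite{Ruzsa}. Since $|kA+B'|\geq|kA|$, this gives
\begin{equation}\label{eq: classical}
|jA+B|\geq |kA|^{j/k}|B|^{1-j/k}.
\end{equation}
The case $j=1$ is the familiar statement that $|A+B|\leq K|B|$ implies $|kA|\leq K^k|B|$.

When $G$ is countable, infinite subsets can be measured along \textit{F{\o}lner sequences}. These are sequences of finite non-empty sets $F_n\subset G$ with $|F_n\cap(F_n+g)|/|F_n|\to1$ for every $g\in G$. The \textit{upper} and \textit{lower Banach densities} $d^*(A)$ and $d_*(A)$ are the largest and the smallest value of $\limsup_n|A\cap F_n|/|F_n|$ over all such sequences. Jin \cite{Jin1,Jin2} obtained Banach density versions of (\ref{eq: classical}) for $j=1$ and sets of non-negative integers. Bj\"orklund and Fish \cite{BjF} treated $j=1$ in every countable abelian group by means of ergodic theory. Bulinski and Fish then extended Pl\"unnecke's graph inequality to measure graphs and reached all $j$.

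\begin{thm}[Bulinski, Fish {\cite[Theorem 1.3]{BuF}}]\label{thm: BuF}
Let $G$ be a countable abelian group, let $A,B\subset G$, and let $d$ be either $d^*$ or $d_*$. For integers $0<j<k$,
$$d(jA+B)\geq d^*(kA)^{j/k}\,d(B)^{1-j/k}.$$
\end{thm}

This says more than the trivial bound $d(jA+B)\geq d(B)$ exactly when $0<d(B)<d^*(kA)$. We improve it throughout that range. Put
$$\kappa_{j,k}=\frac{(k!)^{j/k}}{j!}>1 .$$
Given a constant $C_k>0$, define $\theta_{j,k}(R)=1$ for $0\leq R\leq1$ and
\begin{equation}\label{eq: theta}
\theta_{j,k}(R)=\kappa_{j,k}^{\ \omega(\log R)}\quad\text{for }R>1,\qquad\text{where}\quad \omega(\ell)=\frac{\ell}{\ell+C_k\log(2+\ell)}.
\end{equation}
Thus $\theta_{j,k}(R)>1$ for every $R>1$, and $\theta_{j,k}(R)\to\kappa_{j,k}$ as $R\to\infty$.

\begin{thm}\label{thm: main}
For every $k\geq2$ there is a constant $C_k$ with the following property. Let $G$ be a countable abelian group, let $A,B\subset G$, let $d$ be either $d^*$ or $d_*$, and suppose that $d(B)>0$. For integers $0<j<k$,
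$$d(jA+B)\geq\theta_{j,k}\!\left(\frac{d^*(kA)}{d(B)}\right) d^*(kA)^{j/k}\,d(B)^{1-j/k}.$$
\end{thm}

The limiting constant $\kappa_{j,k}$ cannot be increased for any pair $j<k$, even for periodic subsets of $\Z$ (Example~\ref{eg: sharp}). As an illustration, if $d^*(kA)=1$ then Theorem~\ref{thm: main} gives
$$d(A+B)\geq\big((k!)^{1/k}-o(1)\big)\,d(B)^{1-1/k}\qquad\text{as }d(B)\to0,$$
and $(k!)^{1/k}>k/e$. The theorem also strengthens (\ref{eq: classical}) itself.

\begin{corol}\label{cor: finite}
Finite non-empty subsets $A,B$ of any abelian group satisfy
$$|jA+B|\geq\theta_{j,k}\big(|kA|/|B|\big)\,|kA|^{j/k}|B|^{1-j/k}\qquad(0<j<k).$$
In particular, if $|A+B|\leq K|B|$ then, as $K\to\infty$,
$$|kA|\leq\left(1+O_k\!\left(\frac{\log\log K}{\log K}\right)\right)\frac{K^k}{k!}\,|B|.$$
\end{corol}

When $B$ is a single point, the constant $\kappa_{j,k}$ follows from the more precise inequalities that Eliahou and Mazumdar \cite{EM} derived from Macaulay's theorem on Hilbert functions; see Hegde \cite{Hegde} for a short proof for triple sums and for related history. Petridis \cite{Petridis} obtained savings that grow with $k$ in a different problem, that of bounding the whole of $kA+B$. In the introduction to that paper he observes that the known examples for $|kA|\leq K^k|A|$ attain this bound only up to a factor of order $k^{-k}$, and he suggests that its dependence on $k$ can be improved when $K$ is large. Corollary~\ref{cor: finite} with $B=A$ confirms this. There is no corresponding gain in the inequality $D_k^{1/k}\leq D_j^{1/j}$ (Remark~\ref{rem: ratios}), so our results do not come from a sharper comparison of magnification ratios.

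Like the authors of \cite{BjF,BuF}, we deduce the density statement from one about measure preserving actions. By a \textit{$G$-system} we mean a probability space $(X,\mu)$ with $L^2(X,\mu)$ separable, on which $G$ acts by measure preserving bijections $y\mapsto y+g$. For $A\subset G$ and $B\subset X$ we write $A+B=\bigcup_{a\in A}(B+a)$.

\begin{thm}\label{thm: ergodic}
The following holds whenever $C_k$ is sufficiently large in terms of $k$. Let $G$ be a countable abelian group and $(X,\mu)$ an ergodic $G$-system. If $A\subset G$, if $B\subset X$ has positive measure and if $0<j<k$, then
$$\mu(jA+B)\geq\theta_{j,k}\!\left(\frac{d^*(kA)}{\mu(B)}\right)d^*(kA)^{j/k}\,\mu(B)^{1-j/k}.$$
\end{thm}

The passage to densities uses a form of Furstenberg's correspondence principle due to Bj\"orklund and Fish.

\begin{prop}[{\cite{BjF}; see also \cite[Proposition 1.9]{BuF}}]\label{prop: correspondence}
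For subsets $S,B$ of a countable abelian group $G$, there are an action of $G$ by homeomorphisms on a compact metrizable space $X$, a clopen set $\widetilde B\subset X$, and ergodic invariant probability measures $\mu^*,\mu_*$ such that
$$\mu^*(\widetilde B)=d^*(B),\qquad \mu^*(S+\widetilde B)\leq d^*(S+B),$$
$$\mu_*(\widetilde B)\geq d_*(B),\qquad \mu_*(S+\widetilde B)\leq d_*(S+B).$$
\end{prop}

\begin{pf}[Proof of Theorem~\ref{thm: main}]
We may assume that $\alpha=d^*(kA)>0$ and that $C_k\geq2k\log k!$. Since $\omega'(\ell)\leq1/(C_k\log2)$, we have $\omega'(\ell)\log\kappa_{j,k}\leq1/k\leq1-j/k$. Hence the continuous function
$$f(\beta)=\theta_{j,k}(\alpha/\beta)\,\alpha^{j/k}\beta^{1-j/k}$$
is non-decreasing for $\beta>0$. Proposition~\ref{prop: correspondence} with $S=jA$, together with Theorem~\ref{thm: ergodic}, gives
$$d_*(jA+B)\geq\mu_*(jA+\widetilde B)\geq f(\mu_*(\widetilde B))\geq f(d_*(B)).$$
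The same chain with $\mu^*$ proves the assertion for $d^*$.
\end{pf}

\subsection{Outline of paper}

We construct a random path $z_0,z_1,\ldots,z_k$ which starts in $B$ and has steps $a_1,\ldots,a_k\in A$. The entropy of $z_i$ is concave in $i$, and concavity alone gives a bound of the same strength as Theorem~\ref{thm: BuF}. The amount of concavity at $i-1$ is at least the mutual information of $a_1$ and $a_2$ given $z_i$. If $B$ is a point and $A$ is a large generic set, then $z_i$ reveals $i$ distinct steps, from which $a_1$ and $a_2$ are drawn without replacement. The mutual information is then about $\log\frac{i}{i-1}$, and these terms add up, with suitable weights, to $\log\kappa_{j,k}$. Our main task is to show that no other $B$ does appreciably better.

Section~\ref{sec: definitions} contains notation and a consequence of the results of \cite{BuF}. In Section~\ref{sec: translates} we use the density of $kA$ to find a step distribution which gives little mass to translates of $B$. The path is constructed in Section~\ref{sec: paths} and its entropy is estimated in Section~\ref{sec: entropy}. Theorem~\ref{thm: ergodic} is proved in Section~\ref{sec: ergodic}. Section~\ref{sec: finite} deals with finite sets and optimality.

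The entropy framework has precedents. Our path is a truncated Schr\"odinger bridge, and the splitting of its entropy into a forward and a backward part is used by L\'eonard \cite{Leonard}. Nair, Namayandeh and Zhu \cite{NNZ} recently proved the classical Pl\"unnecke--Ruzsa inequalities with a maximum entropy coupling, for which the deficit is a sum of two conditional mutual informations. Lemma~\ref{lemma: concavity} rests on an identity of the same kind. What is new here is the positive lower bound on the mutual information (Proposition~\ref{prop: key}) and the construction that makes it available.

\section{Definitions}\label{sec: definitions}

Fix integers $0<j<k$ and write $\kappa=\kappa_{j,k}$. The letter $C$ denotes positive constants that depend only on $k$ and may change between occurrences. Logarithms are natural. All subsets of, and functions on, a $G$-system are assumed measurable, and $\chi_E$ is the indicator function of $E$.

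\begin{mydef}
A finitely supported probability measure $\nu$ on $G$ has \textit{averaging operators}
$$Tf(y)=\sum_a\nu(a)f(y-a),\qquad T^*f(y)=\sum_a\nu(a)f(y+a).$$
They are positive, preserve integrals, commute with translations, and are adjoint to each other.
\end{mydef}

\begin{mydef}[\cite{BjF}]
For $A\subset G$ and a non-null subset $E$ of a $G$-system $(X,\mu)$, the \textit{magnification ratio} $c(A,E)$ is the infimum of $\mu(A+E')/\mu(E')$ over non-null $E'\subset E$.
\end{mydef}

\begin{thm}[Bulinski, Fish {\cite[Theorem 1.8]{BuF}}]\label{thm: ratios}
Let $G$ be a countable abelian group, $A\subset G$ an arbitrary subset, and $E$ a non-null subset of a $G$-system. Then $c(qA,E)^{1/q}\leq c(pA,E)^{1/p}$ for integers $0<p<q$.
\end{thm}

We use this theorem only through the next lemma, which is a version of Ruzsa's Pl\"unnecke inequality for a large subset \cite{Ruzsa}. The lemma remains valid when $\mu$ is multiplied by a positive constant.

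\begin{lemma}\label{lemma: large subset}
Let $0<p<q\leq k$ and $V,s>0$, and suppose that $\mu(pA+E)\leq V$. Then there is $E'\subset E$ with
$$\mu(E\setminus E')\leq s\qquad\text{and}\qquad\mu(qA+E')\leq CV^{q/p}s^{1-q/p}.$$
\end{lemma}

\begin{pf}
Given $E_0\subset E$ and $t>0$, take a maximal disjoint family of non-null sets $J\subset E_0$ satisfying $\mu(qA+J)\leq(V/t)^{q/p}\mu(J)$. The family is countable, so its union satisfies the same inequality. The remaining part $E_1$ of $E_0$ has measure at most $t$. Otherwise $c(pA,E_1)<V/t$, and Theorem~\ref{thm: ratios} would allow us to enlarge the family.

Choose $N\geq1$ with $\mu(E)\leq2^Ns$. Apply this procedure with $t=2^{N-1}s,\ldots,2s,s$ in turn, each time to what is left of $E$, and let $E'$ be the union of the parts removed. The part removed at stage $t$ has measure at most $2t$. As $q/p-1\geq1/k$, we get
$$\mu(qA+E')\leq\sum_{n\geq0}\Big(\frac{V}{2^ns}\Big)^{q/p}2^{n+1}s\leq CV^{q/p}s^{1-q/p}.$$
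\end{pf}

\section{Independent translates}\label{sec: translates}

The following setting is in force throughout Sections~\ref{sec: translates}--\ref{sec: entropy}. We are given an ergodic $G$-system $(X,\mu_0)$, a non-null $B_0\subset X$, a set $A\subset G$ and a number $0<\alpha\leq d^*(kA)$. Put
$$R=\frac{\alpha}{\mu_0(B_0)},\qquad K=R^{1/k},\qquad\ell=\log R,\qquad\eps=\frac1\ell,\qquad\sigma=\frac{\eps^{-k}}{K}.$$
We assume that $R$ is sufficiently large in terms of $k$, and that
\begin{equation}\label{eq: standing}
\mu_0(jA+B_0)\leq\kappa K^j\mu_0(B_0).
\end{equation}
Our goal is to show that (\ref{eq: standing}) is then almost an equality.

We first choose $B\subset B_0$ such that
\begin{equation}\label{eq: choice of B}
\mu_0(B)\geq(1-\eps)\mu_0(B_0)\qquad\text{and}\qquad\mu_0\big((k-1)A+B\big)\leq\sigma\alpha .
\end{equation}
Note that $\sigma\alpha=\eps^{-k}K^{k-1}\mu_0(B_0)$. If $j=k-1$ we can therefore take $B=B_0$. If $j<k-1$ we apply Lemma~\ref{lemma: large subset} with $p=j$, $q=k-1$ and $s=\eps\mu_0(B_0)$, which gives the bound $C\eps^{2-k}K^{k-1}\mu_0(B_0)\leq\sigma\alpha$.

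Now normalize the measure by setting $\mu=\mu_0/\mu_0(B)$. Then $1\leq\mu(X)<\infty$ and
\begin{equation}\label{eq: normalized}
\mu(B)=1,\qquad\mu(jA+B)\leq2\kappa K^j .
\end{equation}
Finally, put $\eta=(R\mu(X))^{-k}$, so that $\eta\leq1/R$.

The next lemma is the only place where ergodicity and the density of $kA$ are used. Its second part adapts the device behind Ruzsa's triangle inequality \cite{Ruzsa}.

\begin{lemma}\label{lemma: spread}
There is a random tuple $\xi=(\xi_1,\ldots,\xi_k)\in A^k$, taking finitely many values, whose coordinates have a common law $\nu$ and for which the following hold. Write $x_i=\xi_1+\cdots+\xi_i$, let $b$ be independent of $\xi$ with law $\mu|_B$, and let $T,T^*$ be the averaging operators of $\nu$.
\begin{enumerate}
\item[(i)] $\PP(b+x_k\in Z)\leq\mu(Z)/R+\eta$ for every $Z\subset X$.
\item[(ii)] $T^*\chi_B\leq\sigma+\zeta$ for some function $0\leq\zeta\leq1$ with $\int\zeta\,d\mu\leq\eta$.
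\end{enumerate}
\end{lemma}

\begin{pf}
Take a F{\o}lner sequence $(F_n)$ such that $S_n=kA\cap F_n$ satisfies $|S_n|/|F_n|\to d^*(kA)$. Fix a representation of each element of $kA$ as a sum of $k$ elements of $A$. To produce $\xi$, choose an element of $S_n$ uniformly and list its summands in a uniformly random order. The coordinates then have a common law, and $x_k$ is uniform on $S_n$.

The density of $b+x_k$ with respect to $\mu$ at a point $z$ is
$$\frac1{|S_n|}\sum_{g\in S_n}\chi_B(z-g)\leq\frac{1}{|S_n|}\sum_{g\in F_n}\chi_B(z-g).$$
By the mean ergodic theorem, the right hand side converges in $L^1$ to the constant $\mu_0(B)/d^*(kA)\leq1/R$. So (i) holds for all large $n$.

Let $D=(k-1)A+B$. If $y+\xi_1\in B$ then $y+x_k\in D$. Hence
$$T^*\chi_B(y)=\PP(y+\xi_1\in B)\leq\frac1{|S_n|}\sum_{g\in F_n}\chi_D(y+g).$$
The right hand side converges in $L^1$ to $\mu_0(D)/d^*(kA)$, which is at most $\sigma$ by (\ref{eq: choice of B}). So (ii) holds for all large $n$, with $\zeta=\max(T^*\chi_B-\sigma,0)$.
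\end{pf}

We keep $\xi,\nu,b,T$ and $\zeta$ fixed from now on. The coordinates of $\xi$ may be highly dependent. We shall show that $k$ independent steps with law $\nu$ nevertheless reach most of the points $b+x_k$ with substantial weight. We begin by confining the first step.

\begin{lemma}\label{lemma: one step}
For every $\lambda\geq1$ there is $Y\subset X$ with $\mu(Y)\leq2\kappa\lambda K$ and
$$\PP(b+\xi_1\notin Y)\leq C\lambda^{-1/k}+\eta.$$
\end{lemma}

\begin{pf}
If $j=1$, take $Y=A+B$. If $j\geq2$, apply Lemma~\ref{lemma: large subset} to $E=A+B$ with $p=j-1$, $q=k-1$, $V=2\kappa K^j$ and $s=\lambda K$, and let $Y=E\setminus E'$. Then
$$\mu\big((k-1)A+E'\big)\leq C\lambda^{-(k-j)/(j-1)}K^k\leq C\lambda^{-1/k}R .$$
If $b+\xi_1\notin Y$, then $b+\xi_1\in E'$ and so $b+x_k\in(k-1)A+E'$. Now use Lemma~\ref{lemma: spread}(i).
\end{pf}

\begin{prop}\label{prop: independent}
For all integers $1\leq i\leq k$ and $n\geq1$ there is a positive integer $m=m(i,n)$, depending also on $k$, with the following property. If $R$ is large in terms of $k$ and $n$, then every $E\subset B$ satisfies
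$$\PP\big(b\in E\ \text{ and }\ T^i\chi_E(b+x_i)<\eps^mK^{-i}\big)\leq\eps^n .$$
\end{prop}

\begin{pf}
We use induction on $i$. On the event $b\in E$, the point $b+\xi_1$ has density $T\chi_E$. So for $i=1$ the probability in question is at most $\PP(b+\xi_1\notin Y)+\eps^m\mu(Y)/K$, for any set $Y$. Take $Y$ from Lemma~\ref{lemma: one step} with $\lambda=\eps^{-k(n+1)}$, and take $m=(k+1)(n+1)$. The bound becomes $C\eps^{n+1}+\eta\leq\eps^n$.

Suppose the statement is known for some $i<k$ and all $n$. Given $n$, set
$$m_1=m(1,n+1),\qquad n'=n+1+m_1+k,\qquad m'=m(i,n').$$
For each value of $\xi$ let
$$E_\xi=\{y\in E\mid T^i\chi_E(y+x_i)<\eps^{m'}K^{-i}\}.$$
The induction hypothesis says that $\E\,\mu(E_\xi)\leq\eps^{n'}$. For every $y\in X$ we have $T^i\chi_E(y+x_i)\geq\eps^{m'}K^{-i}(\chi_E-\chi_{E_\xi})(y)$. Applying $T$ in the variable $y$ and evaluating at $b+\xi_{i+1}$, we obtain
\begin{equation}\label{eq: swap}
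T^{i+1}\chi_E(b+x_{i+1})\geq\eps^{m'}K^{-i}\Big(T\chi_E(b+\xi_{i+1})-T\chi_{E_\xi}(b+\xi_{i+1})\Big).
\end{equation}
Since $\xi_{i+1}$ has law $\nu$, the probability that $b\in E$ and the first term in the bracket is less than $\eps^{m_1}/K$ is at most $\eps^{n+1}$. For the second term, Lemma~\ref{lemma: spread}(ii) gives, for each value of $\xi$,
$$\int_BT\chi_{E_\xi}(y+\xi_{i+1})\,d\mu(y)=\int_{E_\xi}T^*\chi_B(y-\xi_{i+1})\,d\mu(y)\leq\sigma\mu(E_\xi)+\eta .$$
Its expectation is therefore at most $\sigma\eps^{n'}+\eta\leq2\eps^{n+1+m_1}/K$. By Markov's inequality, it exceeds $\eps^{m_1}/(2K)$ with probability at most $4\eps^{n+1}$.

Outside an event of probability $5\eps^{n+1}\leq\eps^n$, the condition $b\in E$ thus forces the right hand side of (\ref{eq: swap}) to be at least $\frac12\eps^{m'+m_1}K^{-i-1}$. We may take $m(i+1,n)=m'+m_1+1$.
\end{pf}

Put $t=\eps^{m(k,1)}$. Then $t\leq\eps$ and $\log(1/t)\leq C\log\ell$.

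\begin{corol}\label{cor: Hall}
For every $E\subset B$, the set $Z=\{T^k\chi_E\geq t/R\}$ satisfies $\mu(Z)/R\geq\mu(E)-2\eps$.
\end{corol}

\begin{pf}
Proposition~\ref{prop: independent} gives $\PP(b+x_k\in Z)\geq\mu(E)-\eps$. Apply Lemma~\ref{lemma: spread}(i) and use $\eta\leq\eps$.
\end{pf}

\section{Weighted paths}\label{sec: paths}

We now reweight the random walk with step law $\nu$ at its two ends, so that it starts almost uniformly on $B$ and ends with density at most about $1/R$. The weights are capped at
$$L=K^{1/(2k+4)}.$$
The cap is low enough for Lemma~\ref{lemma: spread}(ii) to remain useful after reweighting. The weights are found by a monotone iteration in the manner of Fortet \cite{Fortet}.

\begin{lemma}\label{lemma: weights}
There are functions $0\leq w\leq\chi_B$ and $1/R\leq u\leq L$ on $X$ such that, with the convention $1/0=\infty$,
$$u=\min\Big(L,\frac1{R\,T^kw}\Big),\qquad w=\chi_B\min\Big(1,\frac1{(T^*)^ku}\Big).$$
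\end{lemma}

\begin{pf}
Given $0\leq w\leq\chi_B$, the first formula defines a function $u$ with values in $[1/R,L]$. Let $\Phi(w)$ be the right hand side of the second formula for this $u$. Both operations reverse order, so $\Phi$ preserves order. As $\Phi(\chi_B)\leq\chi_B$, the iterates $\Phi^n(\chi_B)$ decrease pointwise to a function $w$. The operators $T$ and $T^*$ are finite sums, so we may pass to the limit and obtain $\Phi(w)=w$.
\end{pf}

For $0\leq i\leq k$ put $w_i=T^iw$ and $u_i=(T^*)^{k-i}u$. Then
\begin{equation}\label{eq: bounds}
0\leq w_i\leq1,\qquad\int w_i\,d\mu\leq1,\qquad1/R\leq u_i\leq L .
\end{equation}
Denote the points of $X\times A^k$ by $(z_0,a_1,\ldots,a_k)$, and let $z_i=z_0+a_1+\cdots+a_i$. Let $\rho$ be the measure with density $w(z_0)u(z_k)$ with respect to $\mu\otimes\nu^{\otimes k}$, and let $M$ be its total mass. The image of $\rho$ under $z_i$ has density $w_iu_i$. By Lemma~\ref{lemma: weights},
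\begin{align}
w_0u_0&\leq\chi_B, &&\text{with equality wherever }w<1,\label{eq: bottom}\\
w_ku_k&\leq1/R, &&\text{with equality wherever }w_k\geq1/(RL).\label{eq: top}
\end{align}
In particular $M\leq1$.

\begin{prop}\label{prop: mass}
We have $M\geq1-C\log\ell/\ell$.
\end{prop}

\begin{pf}
Let $N$ be the largest integer with $t^{2N+1}\geq1/L$, so that $N\geq\ell/(C\log\ell)$. For $n\geq1$ let $E_n=\{w>t^{2n}\}\subset B$. By (\ref{eq: bottom}), the event $z_0\in B\setminus E_n$ has $\rho$-measure $1-\mu(E_n)$. Hence
\begin{equation}\label{eq: deficit}
\rho(z_0\in E_n)=\mu(E_n)-(1-M).
\end{equation}
Fix $1\leq n\leq N$ and let $Z=\{T^k\chi_{E_n}\geq t/R\}$. On $Z$ we have $w_k\geq t^{2n+1}/R\geq1/(RL)$. So (\ref{eq: top}) and Corollary~\ref{cor: Hall} give
$$\rho(z_k\in Z)=\mu(Z)/R\geq\mu(E_n)-2\eps .$$
We also have $u\leq t^{-2n-1}$ on $Z$. On the event that $z_k\in Z$ and $z_0\notin E_{n+1}$, the density $w(z_0)u(z_k)$ is therefore at most $t\chi_B(z_0)$, and this event has $\rho$-measure at most $t\leq\eps$. Using (\ref{eq: deficit}) for $n+1$, we conclude that
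$$\mu(E_n)-2\eps\leq\mu(E_{n+1})-(1-M)+\eps .$$
Averaging over $n=1,\ldots,N$ gives $1-M\leq1/N+3\eps$.
\end{pf}

\section{Entropy of the layers}\label{sec: entropy}

We may assume that $M\geq1/2$. Regard $(z_0,a_1,\ldots,a_k)$ as a random element with law $\rho/M$. Then $z_i$ has density $p_i=w_iu_i/M$. The law is invariant under permutations of $a_1,\ldots,a_k$, so the sum of $z_0$ and any $i$ of the steps also has density $p_i$. Define
$$W_i=-\E\log w_i(z_i),\qquad U_i=-\E\log u_i(z_i),$$
$$H_i=-\E\log p_i(z_i)=W_i+U_i+\log M .$$
These expectations converge absolutely, by (\ref{eq: bounds}) and the finiteness of $\mu$.

Given $z_i=z$, where $w_i(z)>0$, the first $n\leq i$ steps take the values $a_1,\ldots,a_n$ with probability
\begin{equation}\label{eq: backward}
\nu(a_1)\cdots\nu(a_n)\,\frac{w_{i-n}(z-a_1-\cdots-a_n)}{w_i(z)} .
\end{equation}
In particular, each of the first $i$ steps has the conditional law
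$$\pi^i_z(a)=\nu(a)\,\frac{w_{i-1}(z-a)}{w_i(z)} .$$
For $2\leq i\leq k$, let $\Delta_i\geq0$ be the conditional mutual information of $a_1$ and $a_2$ given $z_i$. By (\ref{eq: backward}),
\begin{equation}\label{eq: Delta}
\Delta_i=\E\log\frac{w_{i-2}(z_i-a_1-a_2)\,w_i(z_i)}{w_{i-1}(z_i-a_1)\,w_{i-1}(z_i-a_2)}=2W_{i-1}-W_i-W_{i-2}.
\end{equation}

We also need a summation formula. Every real sequence $h_0,\ldots,h_k$ satisfies
\begin{equation}\label{eq: Green}
h_j-\Big(1-\frac jk\Big)h_0-\frac jk\,h_k=\sum_{i=2}^k\gamma_i\,(2h_{i-1}-h_i-h_{i-2}),
\end{equation}
where $\gamma_i=\frac1k\min(j,i-1)\big(k-\max(j,i-1)\big)\geq\frac1k$. This is checked by comparing the coefficients of each $h_n$. The choice $h_i=-\log i!$ gives
\begin{equation}\label{eq: kappa}
\sum_{i=2}^k\gamma_i\log\frac i{i-1}=\log\kappa .
\end{equation}

\begin{lemma}\label{lemma: concavity}
We have
$$\log\mu(jA+B)\geq j\log K+\log M+\sum_{i=2}^k\gamma_i\Delta_i .$$
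Consequently $\Delta_i\leq C$ for $2\leq i\leq k$.
\end{lemma}

\begin{pf}
Given $z_{i-2}=y$, the pair $(a_{i-1},a_i)$ takes the value $(a,a')$ with probability $\nu(a)\nu(a')u_i(y+a+a')/u_{i-2}(y)$. Both of its marginals are equal to $\nu(a)u_{i-1}(y+a)/u_{i-2}(y)$. As in (\ref{eq: Delta}), the conditional mutual information of this pair is $2U_{i-1}-U_i-U_{i-2}$, which is therefore non-negative. It follows that
$$2H_{i-1}-H_i-H_{i-2}\geq\Delta_i .$$
By (\ref{eq: bottom}) and (\ref{eq: top}), $H_0\geq\log M$ and $H_k\geq\log(RM)$. Since $p_j$ vanishes outside $jA+B$, Jensen's inequality gives $H_j\leq\log\mu(jA+B)$. The first assertion now follows from (\ref{eq: Green}) with $h_i=H_i$. Combined with (\ref{eq: normalized}), it shows that $\sum_i\gamma_i\Delta_i\leq\log(4\kappa)$.
\end{pf}

We come to the main estimate. Suppose that we draw one backward step $a$ from a point $z$ of the $i$-th layer and, independently, a complete backward path $a_1',\ldots,a_i'$ from $z$ to $B$. If every $a'_n$ were also a likely backward step from $v=z-a$, then the point $y=v-a_1'-\cdots-a_i'$ could be guessed from $v$ alone, and it satisfies $y+a\in B$. Lemma~\ref{lemma: spread}(ii) makes this improbable. So $a$ conflicts with at least one of the $i$ steps, just as it does in sampling without replacement.

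\begin{prop}\label{prop: key}
For $2\leq i\leq k$ we have $\displaystyle\Delta_i\geq\log\frac i{i-1}-C\eps$.
\end{prop}

\begin{pf}
Let $\Pi_z$ be the law (\ref{eq: backward}) with $n=i$. Choose $z$ with density $p_i$. Given $z$, choose $a$ with law $\pi^i_z$ and, independently, $\mathbf a'=(a_1',\ldots,a_i')$ with law $\Pi_z$. The triples $(z,a,a_n')$, for $1\leq n\leq i$, have a common law $Q$, under which the last two entries are conditionally independent with law $\pi_z^i$. By (\ref{eq: backward}), the law of $(z_i,a_1,a_2)$ has density
$$r(z,a,a')=\frac{\pi^{i-1}_{z-a}(a')}{\pi^i_z(a')}$$
with respect to $Q$. Hence
\begin{equation}\label{eq: r}
\int r\,dQ=1,\qquad\int r\log r\,dQ=\Delta_i .
\end{equation}

\textit{Step 1: the backward steps are not too dependent.} Let
$$\Lambda=\frac{\Pi_z(\mathbf a')}{\pi^i_z(a_1')\cdots\pi^i_z(a_i')} .$$
The pair $(z,\mathbf a')$ has the same law as $(z_i,(a_1,\ldots,a_i))$. So (\ref{eq: backward}), (\ref{eq: Delta}) and Lemma~\ref{lemma: concavity} give
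$$\E\log\Lambda=iW_{i-1}-(i-1)W_i-W_0=\sum_{n=2}^i(n-1)\Delta_n\leq C .$$
The negative part of $\log\Lambda$ is at most $\Lambda^{-1}$, and $\E\Lambda^{-1}\leq1$. Markov's inequality, applied to the positive part, yields
\begin{equation}\label{eq: Lambda}
\PP(\Lambda>L)\leq\frac C{\log L}\leq C\eps .
\end{equation}

\textit{Step 2: some step conflicts with $a$.} Let $\mathcal E$ be the event that $\Lambda\leq L$ and that $r(z,a,a_n')>1/L$ for every $1\leq n\leq i$. We claim that $\PP(\mathcal E)\leq\eps$. Write $x'=a_1'+\cdots+a_i'$. Since $\Pi_z(\mathbf a')=0$ unless $z-x'\in B$, on $\mathcal E$ we have
$$\Pi_z(\mathbf a')\leq L^{i+1}\chi_B(z-x')\prod_{n=1}^i\pi^{i-1}_{z-a}(a_n').$$
Moreover $p_i(z)\pi_z^i(a)\leq2L\,\nu(a)\,w_{i-1}(z-a)$ by (\ref{eq: bounds}). Multiply these two bounds, substitute $v=z-a$, and sum over $a$. The result is
\begin{equation}\label{eq: event}
\PP(\mathcal E)\leq2L^{i+2}\int_{\{w_{i-1}>0\}}w_{i-1}(v)\sum_{\mathbf a'}\Big(\prod_{n=1}^i\pi^{i-1}_v(a_n')\Big)\,T^*\chi_B(v-x')\,d\mu(v).
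\end{equation}
Now insert $T^*\chi_B\leq\sigma+\zeta$. By (\ref{eq: bounds}), the constant $\sigma$ contributes at most $\sigma$ to the integral.

The integrand arising from $\zeta$ is at most $w_{i-1}(v)$, because $\zeta\leq1$. It is also at most $w_{i-1}(v)^{1-i}\,T^i\zeta(v)$, because $\pi_v^{i-1}\leq\nu/w_{i-1}(v)$. Taking the geometric mean of these bounds with weights $1-1/i$ and $1/i$, we see that it is at most $(T^i\zeta(v))^{1/i}$. By H\"older's inequality and the choice of $\eta$,
$$\int(T^i\zeta)^{1/i}\,d\mu\leq\mu(X)^{1-1/i}\eta^{1/i}\leq\mu(X)\,\eta^{1/k}=\frac1R\leq\sigma .$$
Thus (\ref{eq: event}) gives $\PP(\mathcal E)\leq4L^{k+2}\sigma=4\ell^kK^{-1/2}\leq\eps$, as claimed.

Together with (\ref{eq: Lambda}), this shows that with probability at least $1-C\eps$ there is an $n$ for which $r(z,a,a_n')\leq1/L$. By the union bound,
\begin{equation}\label{eq: conflict}
Q(r\leq1/L)\geq\frac{1-C\eps}{i}.
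\end{equation}

\textit{Step 3: conflicts force mutual information.} Let $s=i/(i-1)$ and $\phi(r)=r\log(r/s)-r+s$. The function $\phi$ is non-negative on $[0,\infty)$ and decreasing on $[0,s]$. For $r\leq1/L$ we therefore have $\phi(r)\geq\phi(1/L)\geq s-\eps$. By (\ref{eq: r}) and (\ref{eq: conflict}),
$$\Delta_i-\log s+(s-1)=\int\phi(r)\,dQ\geq(s-\eps)\,Q(r\leq1/L)\geq\frac si-C\eps .$$
Since $s/i=s-1$, the proposition follows.
\end{pf}

\section{Pl\"unnecke's inequality for ergodic systems}\label{sec: ergodic}

We first record what the last three sections give when the ratio of the densities is large.

\begin{prop}\label{prop: large ratio}
There are $\ell_0\geq3$ and $C'>0$, depending only on $k$, with the following property. Let $G$ be a countable abelian group, $(X,\mu_0)$ an ergodic $G$-system, $B_0\subset X$ non-null, $A\subset G$ and $0<\alpha\leq d^*(kA)$. If $\ell=\log(\alpha/\mu_0(B_0))\geq\ell_0$, then
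$$\log\frac{\mu_0(jA+B_0)}{\alpha^{j/k}\mu_0(B_0)^{1-j/k}}\geq\Big(1-C'\frac{\log\ell}{\ell}\Big)\log\kappa .$$
\end{prop}

\begin{pf}
In the notation of Section~\ref{sec: translates}, the denominator is $K^j\mu_0(B_0)$. There is nothing to prove if (\ref{eq: standing}) fails. If it holds, then Lemma~\ref{lemma: concavity}, Propositions~\ref{prop: mass} and~\ref{prop: key}, and (\ref{eq: kappa}) give
$$\log\mu(jA+B)\geq j\log K+\log\kappa-C\frac{\log\ell}\ell .$$
By (\ref{eq: choice of B}), $\mu_0(jA+B_0)\geq(1-\eps)\mu_0(B_0)\,\mu(jA+B)$. The result follows because $\log\kappa$ is bounded below by a positive constant depending only on $k$.
\end{pf}

Smaller ratios are handled by taking Cartesian powers. This familiar trick usually serves to remove an unwanted constant, as in \cite[Section 6]{BuF}. Here it transfers part of a favourable one.

\begin{pf}[Proof of Theorem~\ref{thm: ergodic}]
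Let $\alpha=d^*(kA)$. The theorem is trivial if $\alpha\leq\mu(B)$, so suppose that $\ell=\log(\alpha/\mu(B))>0$. Put
$$\Gamma=\log\frac{\mu(jA+B)}{\alpha^{j/k}\mu(B)^{1-j/k}} .$$
We must show that $\Gamma\geq\omega(\ell)\log\kappa$. Enlarge $\ell_0$ so that $C'\log x/x\leq1/2$ for all $x\geq\ell_0$, and assume that $C_k\geq\max(2C',6\ell_0)$.

Suppose first that $\ell\geq\ell_0$. As $1-y\geq1/(1+2y)$ for $0\leq y\leq1/2$, Proposition~\ref{prop: large ratio} gives
$$\Gamma\geq\frac{\ell}{\ell+2C'\log\ell}\log\kappa\geq\omega(\ell)\log\kappa .$$

Now suppose that $\ell<\ell_0$, and let $n=\lceil\ell_0/\ell\rceil\leq2\ell_0/\ell$. The coordinatewise action of $G^n$ on $(X^n,\mu^{\otimes n})$ is ergodic. Cartesian powers of a F{\o}lner sequence in $G$ form a F{\o}lner sequence in $G^n$, so the Cartesian power $A^{\times n}$ satisfies $d^*(k(A^{\times n}))\geq\alpha^n$. Apply Proposition~\ref{prop: large ratio} to $A^{\times n}$, $B^{\times n}$ and $\alpha^n$. This replaces $\ell$ by $n\ell\geq\ell_0$ and $\Gamma$ by $n\Gamma$. Hence $n\Gamma\geq\frac12\log\kappa$, and
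$$\Gamma\geq\frac{\ell}{4\ell_0}\log\kappa\geq\frac{\ell}{C_k\log2}\log\kappa\geq\omega(\ell)\log\kappa .$$
\end{pf}

\section{Finite sets and optimality}\label{sec: finite}

\begin{pf}[Proof of Corollary~\ref{cor: finite}]
The group generated by $A\cup B$ is a finitely generated abelian group. It therefore has a finite quotient into which both $kA$ and $B$ map injectively, and the image of $jA+B$ has at most $|jA+B|$ elements. In a finite group, Banach density is normalized cardinality. The first assertion is thus a case of Theorem~\ref{thm: main}.

For the second, let $R=|kA|/|B|$. The case $j=1$ of the first assertion gives $R\leq K^k/\theta_{1,k}(R)^k$. We may assume that $R\geq K^k/k!$, and then (\ref{eq: theta}) shows that $\theta_{1,k}(R)^k=k!\,\big(1-O_k(\log\log K/\log K)\big)$.
\end{pf}

The standard sets with distinct $k$-fold sums show that the limiting constant is optimal.

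\begin{eg}\label{eg: sharp}
In $G=\Z$, let $N=(k+1)^n$ and
$$A=\{1,\ k+1,\ \ldots,\ (k+1)^{n-1}\}+N\Z,\qquad B=N\Z .$$
By uniqueness of expansions in base $k+1$, the set $iA=iA+B$ consists of exactly $\binom{n+i-1}i$ residue classes modulo $N$ for $1\leq i\leq k$. For either Banach density $d$, we get $d^*(kA)/d(B)=\binom{n+k-1}k\to\infty$ and
$$\frac{d(jA+B)}{d^*(kA)^{j/k}d(B)^{1-j/k}}=\binom{n+j-1}j\binom{n+k-1}k^{-j/k}\longrightarrow\kappa_{j,k}\qquad(n\to\infty).$$
So $\theta_{j,k}$ cannot be replaced in Theorem~\ref{thm: main} by a function with a larger limit at infinity. Reducing modulo $N$ shows the same for Theorem~\ref{thm: ergodic} and Corollary~\ref{cor: finite}.
\end{eg}

\begin{remark}\label{rem: ratios}
Let $A=\{0,1\}^n$ and $B=\{1,\ldots,m\}^n$ in $\Z^n$. Magnification ratios are multiplicative under Cartesian products \cite{Ruzsa}, so $D_i=(1+i/m)^n$. Given $K>1$, let $m,n\to\infty$ with $n/m\to\log K$. Then $D_i\to K^i$ for each $i$. Thus $D_j\geq D_k^{j/k}$ admits no improvement by a constant factor, however large $D_k$ is. The gain in Corollary~\ref{cor: finite} depends on having $|kA|$ in place of $|kA+B'|$.
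\end{remark}

\begin{remark}
We do not claim that $\theta_{j,k}(R)$ is the best factor for a given $R$. It approaches $\kappa_{j,k}$ at the rate $\log\log R/\log R$, whereas the quotient in Example~\ref{eg: sharp} does so at the rate $R^{-1/k}$. Also, the sets $kA$ in that example have small density, and we do not know whether $\kappa_{j,k}$ remains optimal under the additional hypothesis $d^*(kA)=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BjF} M. Bj\"orklund and A. Fish, \emph{Pl\"unnecke inequalities for countable abelian groups}, J. Reine Angew. Math. \textbf{730} (2017); arXiv:1311.5372.

\bibitem{BuF} K. Bulinski and A. Fish, \emph{Pl\"unnecke inequalities for measure graphs with applications}, Ergodic Theory Dynam. Systems \textbf{37} (2017); arXiv:1407.4174. Statement numbers refer to the arXiv version.

\bibitem{EM} S. Eliahou and E. Mazumdar, \emph{Iterated sumsets and Hilbert functions}, J. Algebra \textbf{593} (2022); arXiv:2006.08998.

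\bibitem{Fortet} R. Fortet, \emph{R\'esolution d'un syst\`eme d'\'equations de M. Schr\"odinger}, J. Math. Pures Appl. \textbf{19} (1940).

\bibitem{Hegde} S. Hegde, \emph{An inverse and a stability result for Ruzsa's inequality on triple sumsets}, arXiv:2510.20073.

\bibitem{Jin1} R. Jin, \emph{Pl\"unnecke's theorem for asymptotic densities}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem{Jin2} R. Jin, \emph{Density versions of Pl\"unnecke inequality: epsilon-delta approach}, in Combinatorial and Additive Number Theory, Springer, 2014.

\bibitem{Leonard} C. L\'eonard, \emph{On the convexity of the entropy along entropic interpolations}, arXiv:1310.1274.

\bibitem{NNZ} C. Nair, A. Namayandeh and Z. Zhu, \emph{From an entropic inequality for sums in abelian groups to the theorems of Ruzsa and Pl\"unnecke}, arXiv:2610.11614.

\bibitem{Petridis} G. Petridis, \emph{Upper bounds on the cardinality of higher sumsets}, Acta Arith. \textbf{158} (2013); arXiv:1101.5001.

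\bibitem{Plunnecke} H. Pl\"unnecke, \emph{Eine zahlentheoretische Anwendung der Graphentheorie}, J. Reine Angew. Math. \textbf{243} (1970), 171--183.

\bibitem{Ruzsa} I. Z. Ruzsa, \emph{Sumsets and structure}, in Combinatorial Number Theory and Additive Group Theory, Birkh\"auser, 2009.

\end{thebibliography}

\end{document}
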